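\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof that Shelukhin's bound for translated points is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Cant and Hedicke proved that Shelukhin's criterion for the existence of
  translated points is sharp on the standard contact sphere. We give a short,
  elementary proof of their theorem. The example is explicit: it is the flow
  of the hyperbolic tangent of a coordinate function, followed by a small
  rotation.
\end{abstract}
\maketitle

\section{Introduction}
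\label{sec:introduction}

Let $\alpha$ be a contact form with Reeb flow $R^{\alpha}_{s}$. Following
Sandon \cite{sandon-2012,sandon-2013}, a point $z$ is called a
\emph{translated point} of a contactomorphism $\psi$ if
$(\psi^{*}\alpha)_{z}=\alpha_{z}$ and $\psi(z)=R^{\alpha}_{s}(z)$ for some
$s\in\R$. We write $\Sigma$ for the set of points satisfying the first
condition, i.e., the set where the \emph{scaling factor} of $\psi$ is $1$.

On the sphere, with the standard form normalized so that the Reeb orbits have
period $1$, a theorem of Shelukhin \cite[Theorem B]{shelukhin} reads as
follows:

{\itshape The time-1 map of a contact isotopy $\psi_{t}$ has a translated point
whenever:
\begin{equation*}
  2\inf_{s\in\R}\mathrm{dist}_{\alpha}(\psi_{1},R^{\alpha}_{s})<1.
\end{equation*}}%
The distance is recalled in \S\ref{sec:distance}. Cant \cite{cant} discovered
that the sphere has contact isotopies whose time-1 maps have no translated
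points. Cant and Hedicke \cite[Theorem 1]{cant-hedicke} then showed that the
constant $1$ cannot be increased. The purpose of this note is to give a
simpler proof of their result.

\begin{theorem}[Cant--Hedicke]\label{theorem:main}
  Let $n\ge 1$ and $\epsilon>0$, and let $\alpha$ be the standard contact form
  on $S^{2n+1}$. There is a contact isotopy $\psi_{t}$ such that $\psi_{1}$
  has no translated points relative to $\alpha$, and:
  \begin{equation*}
    2\inf_{s\in\R}\mathrm{dist}_{\alpha}(\psi_{1},R^{\alpha}_{s})<1+\epsilon.
  \end{equation*}
\end{theorem}

We may assume that $\epsilon\le 1$. Regard $S^{2n+1}$ as the unit sphere in
$\C^{n+1}$, with coordinates $z_{0},\dots,z_{n}$. Our isotopy is
$\psi_{t}=\kappa_{t}\varphi_{tT}$, where $T=\pi+\epsilon$ and:
\begin{enumerate}
\item $\varphi_{t}$ is the flow of the contact Hamiltonian
  $\frac{1}{2\pi}\tanh(k\operatorname{Re}z_{0})$, with $k=40/\epsilon^{3}$,
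\item $\kappa_{t}$ is the rotation of the $z_{0},z_{1}$ plane through the
  angle $\epsilon t$.
\end{enumerate}
The bound on the distance is immediate from $\abs{\tanh}<1$. To exclude
translated points, we show that $\Sigma$ and $\varphi_{T}(\Sigma)$ lie in a
thin Reeb-invariant tube, which $\kappa_{1}$ displaces from itself.

\subsection{Shelukhin-Hofer distance}
\label{sec:distance}

The \emph{length} of a path of contactomorphisms $\psi_{t}$, $t\in[0,1]$, is:
\begin{equation*}
  \mathrm{length}_{\alpha}(\psi_{t})
  =\int_{0}^{1}\max_{z}\abs{\alpha(\partial_{t}\psi_{t}(z))}\d t.
\end{equation*}
The distance of \cite{shelukhin} is taken in the universal cover of the
contactomorphism group. Between isotopies $\psi_{0,t}$ and $\psi_{1,t}$, it is
the infimum of the lengths of the paths $s\mapsto\psi_{s,1}$, over all families
$\psi_{s,t}$ which join them and satisfy $\psi_{s,0}=\id$. The family
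$\psi_{s,t}=\psi_{(1-s)t}$ joins an isotopy $\psi_{t}$ to the constant isotopy
$R^{\alpha}_{0}=\id$, and so:
\begin{equation}\label{eq:dist-length}
  \inf_{s\in\R}\mathrm{dist}_{\alpha}(\psi_{1},R^{\alpha}_{s})
  \le\mathrm{length}_{\alpha}(\psi_{t}).
\end{equation}
This is the only property of the distance that we need.

\subsection{On earlier work}
\label{sec:earlier}

The strategy of confining $\Sigma$ and its image to small sets which no Reeb
orbit joins is due to Cant \cite{cant}. It was adapted to other contact
manifolds, by means of open books, in \cite{hedicke-shelukhin,hedicke}.

The closest work is \cite{cant-hedicke}, and we take several ideas from it:
composing a focusing isotopy with a short strict one, using Hamiltonians which
are functions of $\operatorname{Re}z_{0}$, projecting the flow to the $z_{0}$
plane, and estimating an integral by a winding angle. The function $\ell$
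below also appears there, in a compactness argument.

In \cite{cant-hedicke} the flow of $\operatorname{Re}z_{0}$ is solved exactly,
and the Hamiltonian is then truncated at a level which varies with time. The
set $\Sigma$ of the truncated flow is located by letting the vector field
degenerate to a discontinuous one, classifying the piecewise smooth
trajectories of the limit, and proving convergence of trajectories and of
scaling factors. The displacing isotopy comes from a theorem of Usher
\cite{usher}.

None of these steps is needed here. What is new is the use of one steep,
bounded, autonomous Hamiltonian, together with Lemma \ref{lemma:tube}, which
locates $\Sigma$ directly by integrating two differential inequalities. The
proof does not rely on any of the results cited above.

\section{Construction of the contact isotopy}
\label{sec:construction}

We write down the flow $\varphi_{t}$ in \S\ref{sec:field}, locate the set
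$\Sigma$ in \S\ref{sec:tube}, and finish the proof in \S\ref{sec:displace}.

Let $\ip{-,-}$ be the real Euclidean inner product on $\C^{n+1}$. On the unit
sphere, the standard contact form, its differential, and its Reeb field are:
\begin{equation*}
  \alpha_{z}(u)=\frac{1}{2\pi}\ip{iz,u},\qquad
  \d\alpha(u,w)=\frac{1}{\pi}\ip{iu,w},\qquad R=2\pi iz.
\end{equation*}
Thus $R^{\alpha}_{s}(z)=e^{2\pi is}z$, and the contact hyperplane $\xi_{z}$ is
the orthogonal complement of $\C z$. We use the notation:
\begin{equation*}
  z_{0}=p+iq,\qquad
  \ell=1-p^{2}-q^{2}=\abs{z_{1}}^{2}+\dots+\abs{z_{n}}^{2}.
\end{equation*}

\subsection{An autonomous contact flow}
\label{sec:field}

Fix $k>0$, and abbreviate:
\begin{equation*}
  f=\tanh(kp),\qquad f'=\frac{\d f}{\d p}=k(1-f^{2})>0.
\end{equation*}
Let $e_{0}=(1,0,\dots,0)$, let $v=e_{0}-\bar{z}_{0}z$ be its orthogonal
projection to $\xi_{z}$, and define:
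\begin{equation*}
  X=f\,iz+\tfrac{1}{2}f'\,iv.
\end{equation*}
Since $iv\in\xi_{z}$, this vector field is tangent to the sphere, and
$h=\alpha(X)$ equals $f/2\pi$. For $w\in\xi_{z}$ we have:
\begin{equation*}
  \d\alpha(X,w)=-\frac{f'}{2\pi}\ip{v,w}=-\frac{f'}{2\pi}\ip{e_{0},w}=-\d h(w).
\end{equation*}
Hence $L_{X}\alpha=\d h+\d\alpha(X,-)$ vanishes on $\xi$, and its value on $R$
is $\d h(R)=-qf'$. In other words, $L_{X}\alpha=-qf'\alpha$. The flow
$\varphi_{t}$ of $X$ is therefore contact, and
$\varphi_{t}^{*}\alpha=e^{g_{t}}\alpha$, where $g_{0}=0$ and
$\partial_{t}g_{t}=-(qf')\circ\varphi_{t}$.

The $z_{0}$ component of $X$ is $ifz_{0}+\frac{i}{2}f'\ell$. So, along every
flow line:
\begin{equation}\label{eq:ode}
  \dot{p}=-qf,\qquad \dot{q}=pf+\tfrac{1}{2}f'\ell,\qquad
  \dot{\ell}=-qf'\ell,
\end{equation}
where the third equation follows from the first two. It shows that $\ell$
solves the same linear equation as the scaling factor, and thus:
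\begin{equation}\label{eq:scaling}
  \ell\circ\varphi_{t}=e^{g_{t}}\ell.
\end{equation}

\subsection{Locating the set where the scaling factor is 1}
\label{sec:tube}

\begin{lemma}\label{lemma:tube}
  If $T>\pi$ and $g_{T}(z)=0$, then:
  \begin{equation*}
    \ell(z)=\ell(\varphi_{T}(z))\le\frac{4}{k(T-\pi)}.
  \end{equation*}
\end{lemma}
\begin{proof}
  The equality is \eqref{eq:scaling}; call the common value $m$. We estimate
  two integrals along the flow line $\varphi_{t}(z)$, $t\in[0,T]$.

  Since $pf\ge 0$, equation \eqref{eq:ode} gives
  $\dot{q}\ge\frac{1}{2}f'\ell\ge 0$. As $q$ is non-decreasing, $\dot\ell=-qf'\ell$
  can change sign only from positive to negative. The minimum of $\ell$ on
  $[0,T]$ is therefore attained at an endpoint, so $\ell\ge m$ throughout.
  Using $\abs{q}\le 1$, we obtain:
  \begin{equation}\label{eq:first}
    m\int_{0}^{T}f'\,\d t\le 2\int_{0}^{T}\dot{q}\,\d t\le 4.
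  \end{equation}

  Next we claim that:
  \begin{equation}\label{eq:second}
    \int_{0}^{T}\abs{f}\d t\le\pi.
  \end{equation}
  The set $\set{p=0}$ is invariant by \eqref{eq:ode}, and $f$ vanishes on it,
  so we may suppose that $p$ is never zero. The angle $\theta=\arctan(q/p)$
  then takes values in $(-\pi/2,\pi/2)$, and:
  \begin{equation*}
    \dot{\theta}=\frac{p\dot{q}-q\dot{p}}{p^{2}+q^{2}}
    =f+\frac{pf'\ell}{2(p^{2}+q^{2})}.
  \end{equation*}
  Both terms on the right are non-negative if $p>0$, and non-positive if
  $p<0$. Hence $\theta$ is monotone and $|\dot{\theta}|\ge\abs{f}$, which
  proves \eqref{eq:second}.

  Finally, $f'=k(1-f^{2})\ge k(1-\abs{f})$, so \eqref{eq:second} gives
  $\int_{0}^{T}f'\,\d t\ge k(T-\pi)$. Substituting this in \eqref{eq:first}
  proves the lemma.
\end{proof}

\subsection{Displacing the tube}
\label{sec:displace}

We now prove Theorem \ref{theorem:main}. Let $0<\epsilon\le 1$, and set
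$T=\pi+\epsilon$ and $k=40/\epsilon^{3}$. Since $n\ge 1$, we can define:
\begin{equation*}
  \kappa_{t}(z)=(z_{0}\cos\epsilon t-z_{1}\sin\epsilon t,\;
  z_{0}\sin\epsilon t+z_{1}\cos\epsilon t,\;z_{2},\dots,z_{n}).
\end{equation*}
These maps are unitary, so they preserve $\alpha$. Put
$\psi_{t}=\kappa_{t}\varphi_{tT}$ for $t\in[0,1]$.

Consider the tube $U=\set{\ell<\sin^{2}(\epsilon/2)}$, which is invariant
under the Reeb flow. If $w\in U$, then $\abs{w_{0}}>\cos(\epsilon/2)$ and
$\abs{w_{1}}<\sin(\epsilon/2)$. The $z_{1}$ coordinate of $\kappa_{1}(w)$
therefore has modulus greater than:
\begin{equation*}
  \sin(\epsilon)\cos(\epsilon/2)-\cos(\epsilon)\sin(\epsilon/2)
  =\sin(\epsilon/2).
\end{equation*}
Thus $\kappa_{1}(U)$ is disjoint from $U$.

Suppose that $(\psi_{1}^{*}\alpha)_{z}=\alpha_{z}$. Then $g_{T}(z)=0$, because
$\kappa_{1}$ preserves $\alpha$. By Lemma \ref{lemma:tube}, both $z$ and
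$\varphi_{T}(z)$ lie in $U$, since:
\begin{equation*}
  \frac{4}{k(T-\pi)}=\frac{\epsilon^{2}}{10}<\frac{\epsilon^{2}}{\pi^{2}}
  \le\sin^{2}(\epsilon/2).
\end{equation*}
So the Reeb orbit of $z$ is contained in $U$, whereas
$\psi_{1}(z)\in\kappa_{1}(U)$ lies outside $U$. We conclude that $\psi_{1}$
has no translated points.

It remains to bound the length. We have:
\begin{equation*}
  \partial_{t}\psi_{t}=(\partial_{t}\kappa_{t})\circ\varphi_{tT}
  +T\,\d\kappa_{t}(X\circ\varphi_{tT}).
\end{equation*}
The first term has Euclidean norm at most $\epsilon$, so the value of $\alpha$
on it is at most $\epsilon/2\pi$ in modulus. The value of $\alpha$ on the
second term is $Th\circ\varphi_{tT}$, and $\abs{h}<1/2\pi$. By
\eqref{eq:dist-length}:
\begin{equation*}
  2\inf_{s\in\R}\mathrm{dist}_{\alpha}(\psi_{1},R^{\alpha}_{s})
  \le 2\cdot\frac{\epsilon+T}{2\pi}=1+\frac{2\epsilon}{\pi}<1+\epsilon.
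\end{equation*}
This proves Theorem \ref{theorem:main}.\qed

\end{document}
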